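\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\I}{\mathbf I}
\newcommand{\R}{\mathcal R}
\newcommand{\OF}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathfrak M}
\newcommand{\ov}{\overline}
\newcommand{\rb}{\overline\rho}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
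\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[The index of the Eisenstein ideal]{The exact index of the Eisenstein ideal for imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Hecke character of infinity type $z^2$ of an imaginary quadratic field $F$, and let $p>3$ be a prime at which $F$ and $\chi$ are unramified. If $\chi^c=\ov\chi$, we prove that the index of the Eisenstein ideal in the $p$-adic cuspidal Hecke algebra of $\GL_2/F$ is given exactly by $L(0,\chi)$. Nothing is assumed about the class number or about torsion in cohomology. The formula extends to higher levels and to weights below $p$, and base change forms account for the whole index. We also show that the hypothesis $\chi^c=\ov\chi$ cannot be dropped. For infinitely many $\chi$ a prime above $p$ divides both $L(0,\chi)$ and $L(0,\ov\chi)$, and yet no cuspform of the level of the Eisenstein series is congruent to it.
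\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to compute the index of the Eisenstein ideal for $\GL_2$ over an imaginary quadratic field $F$. Over $\Q$, Eisenstein congruences are found from $q$-expansions, and they are the starting point of the method of Ribet \cite{Ri} and Wiles \cite{Wi}. Over $F$, Berger \cite{Be} used Harder's Eisenstein cohomology instead. For a Hecke character $\chi$ of infinity type $z^2$ and a prime $p>3$ unramified in $F$, he bounded the index from above by the order of a Selmer group. He bounded it from below by $L^{\rm alg}(0,\chi)$ in two situations. In the first, $\chi$ is unramified, $p\nmid\#\Cl(F)$, and no prime $\ell\equiv\pm1\bmod p$ ramifies in $F$ (\cite{Be} Theorem 14). In the second, $\chi$ may ramify, but a cohomology group is assumed to be torsion-free (\cite{Be} Theorem 13). One would like the index to equal the $L$-value for every $\chi$. We prove this when $\chi^c=\ov\chi$, and we disprove it in general.

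Here is a more precise description. Let $p$ be odd and unramified in $F$, and let $\chi=\phi_1/\phi_2$ have conductor $\M$ prime to $p$. Put $\rho=\chi\epsilon$, where $\epsilon$ is the cyclotomic character. Let $\R$ be the ring of integers of a large finite extension of $\Q_p$. Let $\Sigma$ be a finite set of places prime to $p$ which is stable under conjugation and contains every $v\mid\M$ at which $\rb$ is locally trivial. We may always take for $\Sigma$ the places dividing $\M$, and we may take $\Sigma=\emptyset$ if $p\nmid\#(\OF/\M)^*$. In \S\ref{s2} we define a cuspidal Hecke algebra $\T_\Sigma$, of arbitrary level at $\Sigma$ and of the level of the Eisenstein series elsewhere, and its Eisenstein ideal $\I_\phi$. Our first result (Theorem \ref{main}) is that for $\chi^c=\ov\chi$
$$\T_\Sigma/\I_\phi\;\cong\;\R\Big/\Big(L^{\rm alg}(0,\chi)\prod_{v\in\Sigma,\ v\nmid\M}(1-\chi(v))\Big),$$
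and that this ring has the same order as the Selmer group $\Sel^\Sigma(F,\rho)$. The only case excluded is that where $p=3$ splits and $\rb$ is cyclotomic. The theorem holds in every weight $k<p$, with canonical periods in place of the CM period. It also shows that twists of base change forms produce the entire index, which addresses a question left open in \cite{Be} \S3.6.

Our second result (Theorem \ref{counter}) concerns $F=\Q(\sqrt{-67})$ and $p=19$. For a set of primes $\q$ of positive density we find characters $\chi$ of conductor $\q$ which, together with $\Sigma=\emptyset$, satisfy every hypothesis above except $\chi^c=\ov\chi$. Neither $L^{\rm alg}(0,\chi)$ nor $L^{\rm alg}(0,\ov\chi)$ is a unit, and nevertheless
$$\T_\emptyset/\I_\phi=0.$$

The upper bound in \S\ref{s2} is the lattice argument of Wiles and Urban, as used in \cite{Be}. It is now unconditional thanks to \cite{AHTW}. For the lower bound we leave the cohomology of $\GL_2/F$ altogether, and so avoid its torsion. If $\chi^c=\ov\chi$, the Eisenstein series is a twist of the base change of a CM form $f$. In \S\ref{s3} we use the complete intersection property of a deformation ring to measure the congruences between $f$ and forms without CM by $F$. This way of studying CM congruences is due to Hida, who treated split $p$ (see \cite{Hi82}, \cite{Hi06}). The $L$-value enters in \S\ref{s4}, through the theorem of Diamond, Flach and Guo \cite{DFG} and a comparison of periods. The counterexamples of \S\ref{s5} come from primes with a prescribed Frobenius in two Heisenberg extensions. They were suggested by the rigidity found by Calegari and Mazur \cite{CM} for nearly ordinary families.

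We end with some related work. That Hida's congruences can be base changed for split $p$ is pointed out in \cite{Be} and \cite{Be21}. The note \cite{Be21} also announces work of Berger and Betina which generalizes the congruences of \cite{Be} for base changed Eisenstein classes. The lower bound contained in our formula should be expected to overlap with it. Where the bound of \cite{Be} applies, equality follows from the Bloch--Kato formula, and this is exploited by Berger and Klosin \cite{BK}. We claim no novelty for that formula itself, which has been deduced in many cases from Rubin's main conjecture (see \cite{Ru}, \cite{Guo}, \cite{Han}).

\section{Notation and Preliminaries}

\subsection{General notation}
Let $F\subset\C$ be an imaginary quadratic field with ring of integers $\OF$ and quadratic character $\delta$. Let $p$ be an odd prime unramified in $F$. We fix an isomorphism $\C\cong\ov\Q_p$, which determines a prime $\p\mid p$ of $F$. We write $G_v\supset I_v$ for decomposition and inertia groups and $\Frob_v$ for the arithmetic Frobenius. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. A superscript $c$ denotes transport by complex conjugation.

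Let $L/\Q_p$ be a finite extension containing the character values and normalized $L$-values that occur. Let $\R$ be its ring of integers and $\varpi$ a uniformizer. All our statements are insensitive to enlarging $L$.

\subsection{Hecke characters}\label{s1.2}
We use the conventions of \cite{Be}. A Hecke character $\lambda$ of infinity type $z^m\ov z^n$ is also a character of ideals, with $\lambda((\alpha))=\alpha^{-m}\ov\alpha^{-n}$ for $\alpha\equiv1$ modulo the conductor. We use the same letter for the Galois character $\Frob_v\mapsto\lambda(v)$. The symbol $\ov\chi$ denotes the complex conjugate of $\chi$. On other Galois representations a bar denotes reduction modulo $\varpi$.

Fix an integer $k$ with $2\le k<p$. Let $\phi=(\phi_1,\phi_2)$ be a pair of Hecke characters of infinity types $z\ov z^{2-k}$ and $z^{1-k}$, both unramified at $p$. Put
$$\chi=\phi_1/\phi_2,\qquad \rho_1=\phi_1\epsilon,\qquad\rho_2=\phi_2,\qquad\rho=\rho_1/\rho_2,$$
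and let $\M$ be the conductor of $\chi$. The setting of \cite{Be} is $k=2$.

On inertia at $p$ the character $\rb$ has order $(p-\delta(p))/\gcd(p-\delta(p),k-1)$, which exceeds $1$. In \S\S\ref{s3} and \ref{s4} we assume
\begin{equation}\label{SD}
\chi^c=\ov\chi\qquad\text{and}\qquad\rb\ne\omega^{(p-1)/2}.
\end{equation}
The first condition says that $\rho^c=\rho^{-1}$. The second is automatic unless $p=2k-1$ splits or $p=2k-3$ is inert. In particular it is automatic for $k=2$ and $p>3$. Note that (\ref{SD}) implies $\rb\neq\omega^{\pm1}$, because otherwise $\omega^2=1$ and $p=3$.

The next lemma is a variant of \cite{Be} Lemma 8.

\begin{lem}\label{mu}
If $\chi^c=\ov\chi$, then $\rho=\mu^c/\mu$ for a Hecke character $\mu$ of infinity type $z^{1-k}$ which is unramified at $p$. Hence $(\rho_1,\rho_2)=(\mu^c\nu,\mu\nu)$ with $\nu$ of finite order and unramified at $p$.
\end{lem}

\begin{proof}
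View $\rho$ as a unitary character of the idele class group $C_F$. It is trivial on norms and on $\mathbf R^*$, hence on $C_\Q$. This is the kernel of $x\mapsto x^c/x$, a map with compact image. So $\rho=\mu^c/\mu$ for a character $\mu$ of $C_F$. Multiplying $\mu$ by a power of the norm gives it the required infinity type. On $(\OF\otimes\Z_p)^*$ we have $\mu=\mu^c$, so there $\mu$ factors through the norm. A twist by a Dirichlet character removes this ramification.
\end{proof}

For $k=2$ put $L^{\rm alg}(0,\chi)=\Omega^{-2}L(0,\chi)$, and likewise for $\ov\chi$. Here $\Omega\OF$ is the period lattice of an elliptic curve with CM by $\OF$ and good reduction at the fixed place above $p$, for a differential generating the invariant differentials at that place. We write $L^\Sigma$ for an $L$-function with the Euler factors at $\Sigma$ removed.

\subsection{Selmer groups}
Let $M$ be an $\R$-lattice with an action of $G_K$, where $K=F$ or $\Q$. Let $H^1_f(K_v,M\otimes L/\R)$ be the image of the Bloch--Kato subspace $H^1_f(K_v,M\otimes L)$. The group $\Sel^\Sigma(K,M)$ consists of the classes in $H^1(K,M\otimes L/\R)$ which lie in $H^1_f$ at all $v\notin\Sigma$. We omit $\Sigma$ if it is empty, and put $W_\rho=(L/\R)(\rho)$.

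A place $v\mid\M$ is \emph{exceptional} if $\rb|_{G_v}=1$. A finite set $\Sigma$ of finite places of $F$ is \emph{admissible} if it is stable under conjugation, contains the exceptional places, and contains no place above $p$. We identify it with the set of rational primes below it.

\begin{lem}\label{local}
Let $v\nmid p$.
\begin{enumerate}[(a)]
\item If $v\nmid\M$, then $H^1_f(F_v,W_{\rho^{\pm1}})$ is the group of unramified classes. The index of $H^1_f(F_v,W_\rho)$ in $H^1(F_v,W_\rho)$ is $\#\R/(1-\chi(v))$.
\item If $v\mid\M$ and $\rb$ is unramified at $v$, then $\Nm(v)\equiv1\bmod p$.
\item If $v\mid\M$ is not exceptional, then $H^i(F_v,\rb^{\pm1})=0$ for all $i$, and so $H^1(F_v,W_{\rho^{\pm1}})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) every unramified class lifts to an unramified class with coefficients in $L$, and the quotient is $H^1(I_v,W_\rho)^{G_v}=W_\chi^{G_v}$. In (b), $\rho(I_v)$ is a non-trivial $p$-group and a quotient of $\OF_v^*$. In (c) it follows that $\rb|_{G_v}\ne1,\omega^{\pm1}$, and we apply local duality and the Euler characteristic formula.
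\end{proof}

Let $K/\Q_p$ be unramified. We call a finite $\R[G_K]$-module \emph{crystalline} if it is a subquotient of a crystalline representation with Hodge--Tate weights in $[0,k-1]$. For $k=2$ these modules come from finite flat group schemes. Since $k-1\le p-2$, the theory of Fontaine and Laffaille \cite{FL} applies.

\begin{lem}\label{FL}
\begin{enumerate}[(a)]
\item Let $M_1,M_2$ be lattices in crystalline representations with weights in $[0,k-1]$. An extension of $M_2/\varpi^n$ by $M_1/\varpi^n$ over $\R/\varpi^n$ is crystalline if and only if its class maps into $H^1_f(K,\Hom(M_2,M_1)\otimes L/\R)$.
\item Let $\psi$ be a crystalline character with weights in $[0,k-1]$. Every crystalline lift of $\ov\psi$ to an Artinian $\R$-algebra is an unramified twist of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Extensions of Fontaine--Laffaille modules are classified by the cokernel of $1-\varphi$ on ${\rm Fil}^0\Hom$, which commutes with reduction modulo $\varpi^n$ (see \cite{DFG} \S2, \cite{CHT} \S2.4.1). So the crystalline extensions are the reductions of crystalline extensions of $M_2$ by $M_1$, and this gives (a). In particular the crystalline self-extensions of $\ov\psi$ are the unramified ones. Part (b) follows by induction on the length.
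\end{proof}

\subsection{Cuspforms and their Galois representations}
A cuspidal representation $\pi$ of $\GL_2(\mathbf A_F)$ has \emph{weight} $k$ if it is cohomological for ${\rm Sym}^{k-2}\otimes\ov{\rm Sym}^{k-2}$. Its Hecke eigenvalues $a_v(\pi)$ are normalized as for base changes of classical forms of weight $k$. We say that $\pi_v$ has \emph{type} $\phi$ if it is an irreducible principal series whose two characters agree with $\phi_1$ and $\phi_2$ on $\OF_v^*$. Equivalently, $\pi_v\otimes\phi_{2,v}^{-1}$ has the conductor of $\chi_v$, and its central character agrees with $\chi_v$ on $\OF_v^*$.

\begin{thm}\label{galois}
Let $\pi$ be cuspidal of weight $k$ with central character $\phi_1\phi_2$. There is an irreducible representation $r_\pi:G_F\to\GL_2(\ov\Q_p)$ of determinant $\rho_1\rho_2$ with $\tr r_\pi(\Frob_v)=a_v(\pi)$ for almost all $v$. It has the following properties.
\begin{enumerate}[(a)]
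\item At $v\nmid p$ it matches $\pi_v$ up to semisimplification, and its monodromy vanishes if that of $\pi_v$ does. In particular $r_\pi|_{I_v}\cong\rho_1\oplus\rho_2$ if $\pi_v$ has type $\phi$.
\item If $v\mid p$ and $\pi_v$ is unramified, then $r_\pi|_{G_v}$ is crystalline with weights $0$ and $k-1$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
The construction is in \cite{HLTT} and \cite{Sc}. Part (a) is in \cite{Va}, and (b) is the main theorem of the preprint \cite{AHTW} together with its corollary on monodromy. If $r_\pi$ were reducible, its constituents would be de Rham by \cite{AHTW}, hence algebraic Hecke characters. This would contradict cuspidality.
\end{proof}

\section{The Eisenstein ideal and the upper bound}\label{s2}

In this section $\chi$ is arbitrary and $\Sigma$ is admissible. Let $\Pi_\Sigma(\phi)$ be the set of cuspidal $\pi$ of weight $k$ and central character $\phi_1\phi_2$ such that
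\begin{itemize}
\item $\pi_v$ has type $\phi$ for all finite $v\notin\Sigma$, and
\item $a_v(\pi)\equiv\phi_1(v)\Nm(v)+\phi_2(v)$ modulo the maximal ideal of $\ov\Z_p$ for almost all $v$.
\end{itemize}
This set is finite, because the Swan conductors of $r_\pi$ are those of $\rb_1\oplus\rb_2$. Let $\T=\T_\Sigma\subset\prod_{\pi\in\Pi_\Sigma(\phi)}\ov\Z_p$ be the $\R$-algebra generated by the elements $T_v=(a_v(\pi))_\pi$ for almost all $v$. The \emph{Eisenstein ideal} $\I=\I_\phi$ is generated by the elements $T_v-\phi_1(v)\Nm(v)-\phi_2(v)$. The congruence in the definition only localizes the Hecke algebra, and has no effect on $\T/\I$. Twisting $\phi_1$ and $\phi_2$ by the same character does not change $\T/\I$.

Suppose $\T\ne0$, and put $r=(r_\pi)_\pi$. By the Chebotarev theorem $\tr r$ takes values in $\T$, and $\tr r\equiv\rho_1+\rho_2\bmod\I$. No $r_\pi$ is reducible, so $\T/\I=\R/\varpi^n$ for some finite $n$.

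Fix $g_0\in G_F$ with $\rb(g_0)\ne1$. By Hensel's lemma the eigenvalues $\alpha_1,\alpha_2$ of $r(g_0)$ lie in $\T$, with $\alpha_i\equiv\rho_i(g_0)\bmod\I$. Choose bases with $r(g_0)={\rm diag}(\alpha_1,\alpha_2)$, and write $r=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The formulas
$$a(g)=\frac{\tr r(g_0g)-\alpha_2\tr r(g)}{\alpha_1-\alpha_2},\qquad b(g)c(h)=a(gh)-a(g)a(h)$$
show that $a$ and $d$ take values in $\T$, that $a\equiv\rho_1$ and $d\equiv\rho_2$ modulo $\I$, and that $b(g)c(h)\in\I$. Let $B$ and $C$ be the $\T$-modules spanned by the values of $b$ and of $c$. They are finitely generated by compactness, and faithful because every $r_\pi$ is irreducible.

\begin{thm}\label{upper}
There are injections
$$\Hom_\R(B/\I B,L/\R)\hookrightarrow\Sel^\Sigma(F,\rho),\qquad\Hom_\R(C/\I C,L/\R)\hookrightarrow\Sel^\Sigma(F,\rho^{-1}).$$
Both Selmer groups have order at least $\#\T/\I$.
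\end{thm}

\begin{proof}
We follow \cite{Wi}, \cite{Ur} and \cite{Be} Theorem 6. By symmetry it is enough to treat $B$. Since $B$ is faithful, its Fitting ideal over $\T$ is zero. So the Fitting ideal of $B/\I B$ over $\R/\varpi^n$ is zero, which gives $\#B/\I B\ge\#\T/\I$.

The lattice $\mathcal L=B\oplus\T$ is stable under $r$. The module $\mathcal L/\I\mathcal L$ is an extension of $(\T/\I)(\rho_2)$ by $(B/\I B)(\rho_1)$, with cocycle $\kappa=b/\rho_2$. We send $\lambda:B/\I B\to L/\R$ to the class of $\lambda\circ\kappa$.

Suppose $\lambda\kappa(g)=(\rho(g)-1)w$ for all $g$. Taking $g=g_0$ gives $w=0$. The values of $\kappa$ generate $B/\I B$, so $\lambda=0$. Thus the map is injective.

It remains to check the conditions at $v\notin\Sigma$. If $v\nmid p\M$, then $r(I_v)$ is scalar, so $\kappa$ vanishes on $I_v$ and Lemma \ref{local}(a) applies. If $v\mid\M$, then Lemma \ref{local}(c) applies. If $v\mid p$, the extension attached to $\lambda\kappa$ is a quotient of $\mathcal L/\I\mathcal L\oplus(\R/\varpi^n)(\rho_1)$. It is therefore crystalline, and Lemma \ref{FL}(a) applies.
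\end{proof}

\section{Congruences by base change}\label{s3}

In this section and the next we assume (\ref{SD}) and fix an admissible $\Sigma$.

\subsection{The CM form}
Take $\mu$ and $\nu$ as in Lemma \ref{mu}, and let $f$ be the newform of weight $k$ attached to $\mu$. We may twist $\mu$ by Dirichlet characters, so we may assume that the level $N$ of $f$ is minimal among twists. It is prime to $p$. We have
\begin{equation}\label{ad}
r_f=\Ind_F^\Q\mu,\qquad\ad^0r_f=\delta\oplus\Ind_F^\Q\rho,\qquad L(s,\ad^0f)=L(s,\delta)L(s-1,\chi).
\end{equation}
As $\rb\ne1$, the reduction $\ov r_f$ is absolutely irreducible. By (\ref{SD}), neither $\omega^{(p-1)/2}$ nor $\omega^{-1}$ occurs in $\ad^0\ov r_f$. So $\ov r_f$ stays absolutely irreducible over the quadratic subfield of $\Q(\zeta_p)$, and $H^0(\Q,\ad^0\ov r_f(1))=0$.

The canonical periods $\Omega_f^\pm$ are defined as follows. The $\pm$ component of the class of $f(z)(X-zY)^{k-2}dz$, divided by $\Omega_f^\pm$, is a primitive integral class in the cohomology of $\Gamma_1(N)$ with coefficients in ${\rm Sym}^{k-2}\R^2$.

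Fix a finite set $S\not\ni p$ of primes containing $\Sigma$ and the divisors of $N$. Let $D_S$ be the universal ring for deformations of $\ov r_f$ which have determinant $\det r_f$, are crystalline at $p$, and are unramified outside $S\cup\{p\}$. The following theorem holds for any newform with $p\nmid Nk!$ and the irreducibility property just checked.

\begin{thm}[Diamond, Flach, Guo]\label{DFG}\leavevmode
\begin{enumerate}[(a)]
\item The $\R$-algebra $D_S$ is finite, flat and reduced. Its $\ov\Q_p$-points come from newforms of weight $k$ and level prime to $p$.
\item $\#\Sel^S(\Q,\ad^0r_f)=\#\R\big/\big(L^S(1,\ad^0f)/((2\pi i)^{k+1}\Omega_f^+\Omega_f^-)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
Part (a) is the identification of $D_S$ with a Hecke algebra in \cite{DFG} \S3. Part (b) is their formula for the length of the Selmer group (Theorem 0.2 of the long version), with the congruence ideal expressed by the adjoint $L$-value as in \cite{Hi81} and \cite{DFG} \S2.
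\end{proof}

\subsection{A deformation ring of the right level}
At each $\ell\in S\setminus\Sigma$ we impose a condition on a deformation $r'$. Let $v$ be a place above $\ell$.
\begin{enumerate}[(i)]
\item If $v\nmid\M$, we require $r'|_{I_v}$ to be the scalar $\mu$.
\item If $v\mid\M$, then by Lemma \ref{local}(c) the restriction $r'|_{G_v}$ is the sum of two unique characters lifting $\ov\mu$ and $\ov\mu^c$. We require them to equal $\mu$ and $\mu^c$ on $I_v$.
\end{enumerate}
Let $D$ be the resulting quotient of $D_S$.

Both local problems are unobstructed. In (i) we are deforming a projective representation of $G_\ell/I_v$, a group of $p$-cohomological dimension one. In (ii) the deformations are induced from $\mu\xi$, with $\xi$ unramified and $\xi\xi^c=1$. In both cases the tangent space consists of the unramified classes.

Let $\lambda_f:D\to\R$ be the point given by $f$, and let $\wp$ be its kernel. Let $\Gamma_\Sigma$ be the Galois group of the maximal anticyclotomic abelian $p$-extension of $F$ unramified outside $\Sigma$. Since $p\nmid\#\OF^*$, class field theory shows that
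\begin{equation}\label{Gamma}
\#\Gamma_\Sigma\ \text{ is the $p$-part of }\ \#\Cl(F)\prod_{\ell\in\Sigma}(\ell-\delta(\ell)).
\end{equation}
By (\ref{ad}) and Shapiro's lemma,
\begin{equation}\label{split}
\Sel^\Sigma(\Q,\ad^0r_f)=\Hom(\Gamma_\Sigma,L/\R)\oplus\Sel^\Sigma(F,\rho).
\end{equation}

\begin{prop}\label{ci}
The ring $D$ is a reduced finite flat complete intersection over $\R$, and
$$\#\R/\lambda_f(\Ann_D\wp)=\#\R/(\#\Gamma_\Sigma)\cdot\#\Sel^\Sigma(F,\rho)<\infty.$$
\end{prop}

\begin{proof}
Let $g$ be the dimension of the mod $\varpi$ tangent space, and $g^*$ that of the dual Selmer group. Write $h^i_\ell=\dim H^i(\Q_\ell,\ad^0\ov r_f)$. The crystalline condition is unobstructed, with tangent space of dimension $h_p^0+1$ (\cite{CHT} \S2.4.1). So local obstructions occur only at $\Sigma$. By obstruction theory \cite{Bo}, $D$ is a quotient of $\R[[X_1,\dots,X_g]]$ by at most $g^*+\sum_{\ell\in\Sigma}h^2_\ell$ relations.

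In the Greenberg--Wiles formula for $g-g^*$ the global terms vanish. The prime $p$ contributes $1$ and the infinite place $-1$. A prime $\ell\in\Sigma$ contributes $h^1_\ell-h^0_\ell=h^2_\ell$, and the other primes contribute $0$. Hence there are at most $g$ relations.

Since $D$ is finite over $\R$ by Theorem \ref{DFG}(a), it is a flat complete intersection. It is reduced because $D[1/p]$ is a quotient of $D_S[1/p]$. For such a ring $\R/\lambda_f(\Ann\wp)$ and $\wp/\wp^2$ have the same finite order (\cite{DDT} Theorem 5.3). Finally $\Hom(\wp/\wp^2,L/\R)=\Sel^\Sigma(\Q,\ad^0r_f)$ by Lemmas \ref{local} and \ref{FL}(a), and we apply (\ref{split}).
\end{proof}

\subsection{The lower bound}
Let $\T^{\rm bc}_\Sigma$ be the quotient of $\T_\Sigma$ acting on those $\pi\in\Pi_\Sigma(\phi)$ for which $\pi\otimes\nu^{-1}$ is a base change from $\Q$.

\begin{prop}\label{lower}
We have $\#\T^{\rm bc}_\Sigma/\I_\phi\ge\#\Sel^\Sigma(F,\rho)$.
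\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_\Sigma$, and let $[\,\cdot\,]:G_F\to\R[\Gamma]^*$ be the tautological character. The deformation $\Ind_F^\Q(\mu[\,\cdot\,])$ defines a map $D\to\R[\Gamma]$. This map is surjective, because $\mu(g)[g]$ is recovered from traces by the formula for $a(g)$ in \S\ref{s2}.

Call a $\ov\Q_p$-point of $D$ a CM point if its representation is induced from $F$. We may then write it as $\Ind(\mu\xi)$ with $\xi$ residually trivial. The condition on the determinant gives $\xi\xi^c=1$. Conditions (i) and (ii) and Lemma \ref{FL}(b) show that $\xi$ is unramified outside $\Sigma$. So every CM point factors through $\R[\Gamma]$.

Choose $x\in D$ with image $\sum_{\gamma\in\Gamma}[\gamma]$. Then $\lambda_f(x)=\#\Gamma$, and $x$ vanishes at all other CM points. Let $J$ be the ideal of elements of $D$ vanishing at all points which are not CM. Then $xJ\wp$ vanishes at every point, so it is zero. Thus $\#\Gamma\cdot\lambda_f(J)\subset\lambda_f(\Ann\wp)$, and Proposition \ref{ci} gives
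$$\#D/(J+\wp)=\#\R/\lambda_f(J)\ge\#\Sel^\Sigma(F,\rho).$$

Let $f'$ be the newform at a point which is not CM. Its base change to $F$ is cuspidal \cite{La}. The twist of this base change by $\nu$ has Galois representation $r_{f'}|_{G_F}\otimes\nu$. It lies in $\Pi_\Sigma(\phi)$, by (i), (ii) and local-global compatibility for $f'$. Hence $T_v\mapsto\nu(v)\tr r^{\rm univ}(\Frob_v)$ defines a map $\T_\Sigma^{\rm bc}\to D/J$, which sends $\I_\phi$ into the image of $\wp$. The induced map $\T^{\rm bc}_\Sigma/\I_\phi\to D/(J+\wp)$ is surjective, since its target is a quotient of $\R$.
\end{proof}

\section{The index and the special $L$-value}\label{s4}

\subsection{The order of the Selmer group}
Put $\Omega_\chi=(2\pi i)^k\Omega_f^+\Omega_f^-$.

\begin{prop}\label{order}
We have $\#\Sel^\Sigma(F,\rho)=\#\R/(L^\Sigma(0,\chi)/\Omega_\chi)$.
\end{prop}

\begin{proof}
By the class number formula and (\ref{Gamma}), $L^S(1,\delta)/2\pi i$ is a unit multiple of $\#\Gamma_S$. So for $\Sigma=S$ the claim follows from Theorem \ref{DFG}(b), (\ref{ad}) and (\ref{split}). By Lemma \ref{local} it now suffices to show that
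$$\Sel^S(F,\rho)\to\bigoplus_{v\in S\setminus\Sigma}H^1(F_v,W_\rho)/H^1_f(F_v,W_\rho)$$
is surjective. By Poitou--Tate duality this holds if $H^1_f(F,\R(\rho^{-1}\epsilon))=0$.

That group is torsion-free because $\rb\ne\omega$. The Greenberg--Wiles formula shows that its rank equals $\dim H^1_f(F,L(\rho))$. Indeed, the places above $p$ together contribute $1$, the number of positive Hodge--Tate weights of $\rho$, and the infinite place contributes $-1$. This dimension is zero since $\Sel^S(F,\rho)$ is finite.
\end{proof}

\subsection{Periods in weight two}

\begin{prop}\label{period}
If $k=2$, then $2\pi i\,\Omega_f^\pm/\Omega$ is a $p$-adic unit for both signs. Hence so is $\Omega_\chi/\Omega^2$.
\end{prop}

\begin{proof}
We use the exactness of N\'eron models, as in Mazur's work on the Manin constant. Let $K\subset\ov\Q$ be the fixed field of the inertia group $I_p$ at our place above $p$. Its valuation ring has uniformizer $p$. The Jacobian $J$ of $X_1(N)$ has good reduction over $K$, and so does a suitable model $E$ of $\C/\OF$ (\cite{dS} II.1). By good reduction, all homomorphisms between $J$, $E$ and their quotients are defined over $K$.

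Let $J\to A$ be the largest quotient with connected kernel that is isogenous to a power $E^m$. By a theorem of Shimura \cite{Sh}, $\omega_f=2\pi if(z)dz$ is pulled back from $A$. The group $I_p$ acts on $T_pE$ through $\OF\otimes\Z_p$, by two characters which are distinct modulo $p$. Its image therefore generates this algebra. So $T_pA$ is stable under $\OF\otimes\Z_p$, and hence free over it. By complex uniformization there is an isogeny $A\to E^m$ of degree prime to $p$.

Let $q=(q_1,\dots,q_m):J\to E^m$ be the composite. Then $q^*H^1(E^m,\Z_p)$ is a direct summand of $H^1(J,\Z_p)$. The same holds for the invariant differentials of the N\'eron models, by \cite{BLR} Theorem 7.5/4, since the ramification index is $1<p-1$.

Write $\omega_f=\sum x_jq_j^*\omega_E$, with $\omega_E$ a N\'eron differential. By the $q$-expansion principle $\omega_f$ is primitive, so $(x_j)$ is a primitive vector over $\ov\Z_p$. The class of $\omega_E/\Omega$ is primitive in $H^1(E,\ov\Z_p)$. Hence the class $e$ of $\omega_f/\Omega$ is primitive in $H^1(J,\ov\Z_p)$.

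The class $e$ lies in the rank two eigenlattice of $f$, on which $G_\Q$ acts by a twist of $r_f$. It is an eigenvector for $I_p$, because the class of $\omega_E$ is an eigenvector for $\OF$. The two characters of $I_p$ on this lattice are distinct, so the line through $e$ is stable under $G_F$. Since $\ov r_f$ is irreducible, the reduction of $e$ is not an eigenvector for complex conjugation. Both components $e^\pm$ are therefore primitive.
\end{proof}

\subsection{The index formula}

\begin{thm}\label{main}
Let $p$ be odd and unramified in $F$, let $2\le k<p$, and let $\phi$ be as in \S\ref{s1.2}. Assume that $\chi^c=\ov\chi$ and $\rb\ne\omega^{(p-1)/2}$. Then for every admissible $\Sigma$
$$\T_\Sigma/\I_\phi\;\cong\;\T^{\rm bc}_\Sigma/\I_\phi\;\cong\;\R/(L^\Sigma(0,\chi)/\Omega_\chi),$$
and the order of this ring is $\#\Sel^\Sigma(F,\rho)$. For $k=2$ one may replace $\Omega_\chi$ by $\Omega^2$.
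\end{thm}

\begin{proof}
Proposition \ref{lower} and Theorem \ref{upper} give
$$\#\Sel^\Sigma(F,\rho)\le\#\T^{\rm bc}_\Sigma/\I_\phi\le\#\T_\Sigma/\I_\phi\le\#\Sel^\Sigma(F,\rho).$$
A quotient of $\R$ is determined by its order, so Propositions \ref{order} and \ref{period} finish the proof.
\end{proof}

We now return to the Hecke algebra of \cite{Be}.

\begin{cor}\label{berger}
Let $k=2$, $p>3$ and $\chi^c=\ov\chi$. Assume that no place is exceptional, as is the case if $p\nmid\#(\OF/\M)^*$. Let $\T$ be the Hecke algebra acting on $S_2(K_f,\phi_1\phi_2)$, for the level $K_f$ of \cite{Be} \S3.2. Then
$$\T/\I_\phi\cong\R/(L^{\rm alg}(0,\chi)).$$
\end{cor}

\begin{proof}
Let $\Sigma$ be the set of places dividing $\M$. Every $\pi\in\Pi_\emptyset(\phi)$ has a $K_f$-fixed vector. Conversely, let $\pi$ occur in $S_2(K_f,\phi_1\phi_2)$ and be congruent to the Eisenstein series. For $v\nmid\M$ the group $K_f$ contains ${\rm SL}_2(\OF_v)$, so $\pi_v$ is the twist of an unramified representation by a character $\xi$. For $v\mid p$ it is unramified. For the other $v\nmid\M$, the character $\xi/\phi_1$ is quadratic on $\OF_v^*$ by the central character. It is residually trivial there by the congruence, hence trivial. Thus $\pi\in\Pi_\Sigma(\phi)$. We obtain surjections $\T_\Sigma/\I_\phi\to\T/\I_\phi\to\T_\emptyset/\I_\phi$, and both ends equal $\R/(L^{\rm alg}(0,\chi))$.
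\end{proof}

If the Selmer group is cyclic, base change accounts for all the congruent forms. The proof uses the principality of the reducibility ideal, as in \cite{BC} and \cite{BK}.

\begin{cor}\label{cyclic}
In Theorem \ref{main} assume also that $p\nmid\#\Cl(F)\cdot\#(\OF/\M)^*$ and that $\Sel(F,\rho)$ is cyclic over $\R$. Then $\T_\emptyset=\T_\emptyset^{\rm bc}$.
\end{cor}

\begin{proof}
We may assume that $\nu=1$ and $\T=\T_\emptyset\ne0$. Then $\pi\mapsto\pi^c$ defines an involution of $\T$ preserving $\I$. Conjugation identifies $\Sel(F,\rho^{-1})$ with $\Sel(F,\rho)$. So $B$ and $C$ are cyclic by Theorem \ref{upper}, and $BC=(t)$ is principal.

Modulo $t$, the function $a/\rho_1$ is a character of $p$-power order. It is unramified at $p$ by Lemma \ref{FL}(b), and it is unramified outside $p\M$. By our assumption it is trivial. Hence $\I=(t)$, and any generator of $\I$ generates the $\R$-algebra $\T$.

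One of $t\pm t^c$ generates $\I$. The element $t-t^c$ does not, because it vanishes in the non-zero flat algebra $\T^{\rm bc}_\emptyset$, in which $\I$ has finite index. So the involution is trivial. Every $\pi$ then satisfies $\pi^c\cong\pi$, and is a base change by \cite{La}.
\end{proof}

\begin{example}\label{ex}
Let $\chi$ be the unramified character of type $z^2$. For $F=\Q(\sqrt{-67})$ and $p=19$, the number $L^{\rm alg}(0,\chi)$ has valuation one (\cite{Be} Example 29). The same is true for $F=\Q(\sqrt{-43})$ and the inert prime $p=3$ (\cite{Br} Table 1). In both cases $\T_\emptyset/\I_\phi\cong\R/p$, and all forms in $\Pi_\emptyset(\phi)$ are twists of base changes.
\end{example}

\section{The case of characters with $\chi^c\ne\ov\chi$}\label{s5}

In this section $F=\Q(\sqrt{-67})$, $p=19$ and $k=2$. The class number is one, and $p$ is the norm of $(3+\sqrt{-67})/2$. Let $\chi_0$ be the unramified character of type $z^2$.

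\begin{thm}\label{counter}
There is a set of split primes $\q$ of $F$ of positive density, with $\Nm(\q)\equiv1\bmod p$, such that the following holds. Let $\theta$ have order $p$ and conductor $\q$, and let $\chi=\chi_0\theta=\phi_1/\phi_2$. Then
\begin{enumerate}[(a)]
\item no place is exceptional;
\item $L^{\rm alg}(0,\chi)$ and $L^{\rm alg}(0,\ov\chi)$ both lie in $\varpi\R$;
\item $\Pi_\emptyset(\phi)$ is empty, so that $\T_\emptyset/\I_\phi=0$.
\end{enumerate}
\end{thm}

We will choose $\q$ so that the Hecke algebra of arbitrary level at $\q$ and $\ov\q$ has a single generator. Such an algebra cannot contain both a form ramified at $\q$ alone and its conjugate.

Let $\mu$ be the Hecke character of an elliptic curve over $\Q$ with CM by $\OF$ and conductor $67^2$. Let $\phi_0$ be the pair with $(\rho_1,\rho_2)=(\mu^c,\mu)$. Until \S\ref{end} we work with this pair and with $\R=\Z_p$, so that $\rho=\chi_0\epsilon=\epsilon\mu^{-2}$. The character $\mu$ equals $\epsilon$ on $I_\p$ and is unramified at $\ov\p$. Thus $\rb$ equals $\omega^{-1}$ on $I_\p$ and $\omega$ on $I_{\ov\p}$.

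\subsection{Choice of the primes}
Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $p$. Put
$$H=\ker\big(H^1(G,\rb)\to H^1(F_\p,\rb)\big),\qquad H^*=\ker\big(H^1(G,\rb^{-1}\omega)\to H^1(F_{\ov\p},\rb^{-1}\omega)\big).$$
We have $H^1_f(F_\p,W_\rho)=0$. Since $\mu(\ov\p)^2\equiv9\not\equiv1\bmod\p$, we have $\rb\ne\omega$ on $G_{\ov\p}$, and so $H^1_f(F_{\ov\p},W_\rho)=H^1(F_{\ov\p},W_\rho)$. It follows that $H=\Sel(F,\rho)[p]$. This has dimension one by Theorem \ref{main} and Example \ref{ex}. The group $H^*$ is the dual Selmer group, and the Greenberg--Wiles formula gives $\dim H^*=\dim H$. Choose generators $\beta\in H$ and $\beta^*\in H^*$.

Let $0\to\rb\to V\to\F_p\to0$ be the extension with class $\beta$. Its Cartier dual is
$$0\to\omega\to V^*\to\rb^{-1}\omega\to0.$$
The obstruction to lifting $\beta^*$ to $H^1(G,V^*)$ is $\pm\beta\cup\beta^*\in H^2(G,\omega)$. It vanishes at $\p$ and at $\ov\p$. As the class number is one, it vanishes globally. Fix a lift $u\in H^1(G,V^*)$. It defines an upper triangular representation $U:G\to\GL_3(\F_p)$ with diagonal $(\omega,\rb^{-1}\omega,1)$.

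\begin{lem}\label{primes}
The split primes $\q\nmid p$ with the following properties contain a set of positive density.
\begin{enumerate}[(i)]
\item $\Nm(\q)\equiv1\bmod p$ and $\rb(\Frob_\q)\ne1$.
\item The generators of $\p$ and of $\ov\p$ are $p$-th powers modulo $\q$.
\item $U(\Frob_\q)$ is not semisimple, and $U(\Frob_{\ov\q})$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_0$ be the field cut out by $\rb$ and $\omega$. Its degree is prime to $p$, so $\beta,\beta^*,\beta^c,\beta^{*c}$ restrict to non-zero homomorphisms on $G_{K_0}$. Under conjugation these transform by $\rb,\rb^{-1}\omega,\rb^{-1},\rb\omega$. On $I_\p$ these four characters are $\omega^{-1},\omega^2,\omega,1$, so they are distinct. The four homomorphisms are therefore linearly independent. Choose $g_1,g_2\in G_{K_0}$ on which they take the values $(1,0,0,0)$ and $(0,1,0,0)$. The commutator $\gamma=[g_1,g_2]$ satisfies
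$$U(\gamma)=1\pm E_{13},\qquad U^c(\gamma)=1,$$
where $E_{13}$ is the elementary matrix.

Let $K_1$ be obtained from $F(\zeta_p)$ by adjoining $p$-th roots of the generators of $\p$ and $\ov\p$. Then $\gamma$ acts trivially on $K_1$. Let $K$ be the compositum of $K_1$ and the fields cut out by $U$ and $U^c$.

The restrictions to inertia show that $\rb$ is not a power of $\omega$. So there is $\sigma_0\in\Gal(K/F)$ with $\omega(\sigma_0)=1$ and $\rb(\sigma_0)\ne1$. Replacing it by a $p^m$-th power, we may assume that its order is prime to $p$. It then acts trivially on $K_1$. The matrices $U(\sigma_0)$ and $U(\gamma)$ commute, because the first and last diagonal entries of $U(\sigma_0)$ are $1$. Hence $p$ divides the order of $U(\sigma_0\gamma)$ but not that of $U^c(\sigma_0\gamma)$. Any split prime with Frobenius $\sigma_0\gamma$ has the required properties.
\end{proof}

Fix such a prime and put $Q=\{\q,\ov\q\}$. Properties (i) and (ii) also hold for $\ov\q$. By (i),
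\begin{equation}\label{van}
H^i(F_v,\rb^{\pm1})=0\qquad\text{for all $i$ and all }v\in Q.
\end{equation}

\subsection{A reciprocity law}
Let $\F_p[x]$, with $x^2=0$, be the ring of dual numbers.

\begin{lem}\label{recip}
Let $\eta:G_F\to\F_p$ be a homomorphism unramified outside $Q$. Suppose that there is a representation
$$\begin{pmatrix}\rb&b_1+xb_2\\0&1+x\eta\end{pmatrix}:G_F\to\GL_2(\F_p[x])$$
which is unramified outside $Q\cup\{\p,\ov\p\}$, splits on $G_\p$, and does not split modulo $x$. Then $\eta$ is unramified at $\q$.
\end{lem}

\begin{proof}
By (\ref{van}), $b_1$ gives a non-zero class in $H$. We may therefore identify the reduction modulo $x$ with $V$. Multiplying matrices gives
$$b_2(gh)=b_2(g)+\rb(g)b_2(h)+b_1(g)\eta(h).$$
Thus $w=(b_2,\eta)$ is a cocycle with values in $V$ which lifts $\eta$. By global reciprocity the local Tate pairings satisfy $\sum_v\langle w,u\rangle_v=0$. The terms away from $p$ and $Q$ vanish, since both classes are unramified there.

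By class field theory and Lemma \ref{primes}(ii), $\eta$ vanishes on $G_\p$ and on $G_{\ov\p}$. The splitting on $G_\p$ then shows that $w$ is trivial at $\p$. At $\ov\p$ the class $w$ comes from $H^1(F_{\ov\p},\rb)$. So its pairing with $u$ is a pairing with $\beta^*$, which is trivial at $\ov\p$.

For $v\in Q$ the modules $V$ and $V^*$ split over $G_v$. By (\ref{van}) we get $H^1(F_v,V)=H^1(F_v,\F_p)$ and $H^1(F_v,V^*)=H^1(F_v,\omega)$. The class $u_v$ is unramified, and it is zero exactly when $U(\Frob_v)$ is semisimple. Thus $u_{\ov\q}=0$, while $u_\q$ spans the unramified line. We are left with $\langle\eta,u\rangle_\q=0$, which says that $\eta$ is unramified at $\q$.
\end{proof}

\begin{prop}\label{mono}
Let $\T$ be the $\Z_p$-algebra $\T_Q$ attached to $\phi_0$. Then $\T/p\T$ is a quotient of a power series ring in one variable over $\F_p$.
\end{prop}

\begin{proof}
By (\ref{van}) the groups $\Sel^Q(F,\rho^{\pm1})=\Sel(F,\rho^{\pm1})$ have order $p$. By Theorem \ref{upper} the faithful modules $B$ and $C$ are then cyclic, hence free of rank one. Write $BC=(t)$. We claim that $(p,t)$ is the maximal ideal of $\T$.

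If it is not, there is a surjection $\T\to\F_p[x]$ which kills $t$. Under it $a$ and $d$ become characters
$$a=\rb_1(1+x\eta),\qquad d=\rb_2(1-x\eta).$$
Here $\eta\ne0$, because the traces generate $\T$. The lattice $B\oplus\T$ gives an extension $\mathcal E$ of $d$ by $a$ over $\F_p[x]$. It does not split modulo $x$, since its upper right entry vanishes at $g_0$ but is somewhere a unit.

The module $\mathcal E$ is finite flat at $p$, so $\eta$ is unramified at $p$ by Lemma \ref{FL}(b). At the other places outside $Q$, inertia acts by the scalar $\mu$. So $\eta$ is unramified outside $Q$. At $\p$ the submodule $a$ is \'etale and the quotient $d$ is connected. The connected-\'etale sequence therefore splits $\mathcal E$ on $G_\p$. Lemma \ref{recip} applies to $\mathcal E\otimes\rb a^{-1}$, and shows that $\eta$ is unramified at $\q$.

In the same way the lattice $\T\oplus C$ gives an extension of $a$ by $d$. Its conjugate is an extension of $a^c=\rb_2(1+x\eta^c)$ by $d^c=\rb_1(1-x\eta^c)$, with the same properties as $\mathcal E$. So $\eta^c$ is unramified at $\q$, that is, $\eta$ is unramified at $\ov\q$. Then $\eta$ is unramified everywhere, hence zero. This is a contradiction.
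\end{proof}

\subsection{Proof of Theorem \ref{counter}}\label{end}
Part (a) follows from Lemma \ref{primes}(i), as $\theta$ is residually trivial.

For (b), let $\wp(z)$ now denote the Weierstrass function of the lattice $\Omega\OF$, and write $\q=(\alpha)$. Summing over residue classes modulo $\q$ gives (see \cite{We})
$$L^{\rm alg}(0,\chi_0\theta)=\frac1{2\alpha^2}\sum_{y\in(\OF/\q)^*}\theta((y))\Big(\wp(y\Omega/\alpha)+2L^{\rm alg}(0,\chi_0)\Big).$$
With $1$ in place of $\theta$, the right side equals $(1-\chi_0(\q))L^{\rm alg}(0,\chi_0)$, which is divisible by $p$. The values of $\wp$ are $p$-integral, being coordinates of torsion points of order prime to $p$ on a curve with good reduction. As $\theta\equiv1\bmod\varpi$, we get $L^{\rm alg}(0,\chi)\in\varpi\R$. The same argument at $\ov\q$ applies to $L(0,\ov\chi)=L(0,\chi_0(\theta^c)^{-1})$.

For (c), write $\theta=\psi^2$ with $\psi$ of order $p$. After a twist we may assume that the Galois characters of $\phi$ are $\mu^c\psi$ and $\mu\psi^{-1}$. Suppose that $\pi\in\Pi_\emptyset(\phi)$. Then both $\pi$ and $\pi^c$ lie in $\Pi_Q(\phi_0)$.

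For $v\in Q$ let $\tau_v\in I_v$ generate tame inertia, and put $y_v=\tr r(\tau_v)-2\in\T$. Then
$$y_\q(\pi)=\zeta+\zeta^{-1}-2\notin p\ov\Z_p,\qquad y_{\ov\q}(\pi)=0,$$
where $\zeta$ is a primitive $p$-th root of unity. Hence $y_\q\notin(p,y_{\ov\q})$. Evaluating at $\pi^c$ shows in the same way that $y_{\ov\q}\notin(p,y_\q)$. But by Proposition \ref{mono} the ideals of $\T/p\T$ are totally ordered. This contradiction proves the theorem. \qed

\subsection{Discussion}
Theorem \ref{upper} bounds the index by two Selmer groups. For $\chi^c\ne\ov\chi$ the natural guess for the index is therefore the greatest common divisor of $L^{\rm alg}(0,\chi)$ and $L^{\rm alg}(0,\ov\chi)$. Theorem \ref{counter} rules this out too, at the level of the Eisenstein series.

The theorem applies equally to $\ov\chi^c$, so we may arrange that $L(0,\ov\chi)/L(0,\chi)$ is integral. Then $\chi$ satisfies hypothesis (i) of \cite{Be} Theorem 10. Its Eisenstein class has integral constant term and a non-trivial denominator, but is congruent to no cuspform of its level. These characters have $p\mid\#(\OF/\M)^*$, which \cite{Be} Theorem 13 excludes. We have not decided whether the bound can also fail when $p\nmid\#\Cl(F)\cdot\#(\OF/\M)^*$. Nor have we treated primes $p$ at which $F$ or $\chi$ ramifies.

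\end{document}
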